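# Expansive actions and mean dimension: a short proof by ball carving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyerovitch and Tsukamoto proved that a $\mathbb Z^{k-1}$-action commuting with an expansive $\mathbb Z^k$-action $T$ has finite mean dimension, and that this mean dimension is zero if $T$ has zero entropy. We prove both theorems at once, in about a page, directly from the definitions. The proof uses one compactness argument, the triangle inequality and a greedy procedure on a finite graph. It gives an explicit inequality with an optimal constant.

## 1. Known results and what is new

Throughout, $(X,d)$ is a nonempty compact metric space, $k\ge1$, and actions are continuous. An action $T$ of $\mathbb Z^k$ on $X$ is *expansive* if there is $c>0$ such that

$$\sup_{v\in\mathbb Z^k} d(T^vx,T^vy)>2c\qquad\text{whenever }x\ne y. \tag{1}$$

**Theorem** (Meyerovitch–Tsukamoto [MT, Theorems 1.4 and 1.8]). *Let $T$ be an expansive action of $\mathbb Z^k$ on $X$, and let $R$ be an action of $\mathbb Z^{k-1}$ on $X$ that commutes with $T$. Then:*

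* **(A)** $\operatorname{mdim}(X,R)<\infty$.
* **(B)** *If $T$ has zero topological entropy, then $\operatorname{mdim}(X,R)=0$.*

For $k=1$ the mean dimension is $\dim X$. In that case (A) is due to Mañé [M] and (B) to Fathi [F].

**Previous proofs.** The simplest proofs I know of are the two in [MT].

The first follows Mañé and gives only (A). It proves a boundary lemma, which says that orbits moderately far apart in a cube must be separated on its boundary. It then covers $X$ according to boundary data, and bounds the order of this cover by the subadditivity theorem for the degree of open covers [LW, Corollary 2.5]. Finally, it splits the cover into approximately connected components and transfers the estimate from $T$ to $R$ by a coding lemma. The later extension to continuum-wise expansive actions [DJMQ] also uses this boundary method.

The second follows Fathi. It bounds $\operatorname{mdim}(X,R)$ by a multiple of the entropy of $T$, which gives both (A) and (B). It constructs a new metric using Frink's metrization theorem and estimates the metric mean dimension in that metric. It then applies the Lindenstrauss–Weiss theorem that metric mean dimension dominates mean dimension [LW, Theorem 4.2].

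**What is new.** We give a single proof of (A) and (B) that is shorter than either earlier proof and quotes no theorem. It needs no boundary lemma, subadditivity of degree, change of metric or metric mean dimension.

The idea is as follows. The definition of entropy supplies a cover of $X$ by $M=2^{O(n^k)}$ sets, so small that a chain of $2^n$ of them stays small under $R$ up to time $n$. With this much room, one can merge the sets greedily into a cover of order about $(\log M)/n=O(n^{k-1})$.

The greedy step (Lemma 2) is the *ball carving* procedure from distributed computing, due to Awerbuch [A] and Linial–Saks [LS]. Lemma 1 combines the doubling observation behind Fathi's metric with the coding lemma [MT, Lemma 3.5], which is credited there to Shereshevsky. Both lemmas are proved in full below. To my knowledge, ball carving has not been applied to this problem before.

## 2. Definitions and the precise statement

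Logarithms are to base $2$, and $|u|$ is the maximum norm. For $S=T$ or $S=R$, put

$$d^S_n(x,y)=\max_{|u|\le n}d(S^ux,S^uy).$$

The *order* of a finite cover is the largest number of its members with a common point, minus one. Let $\operatorname{Widim}_\varepsilon(X,d_n^R)$ be the least order of a finite open cover of $X$ by sets of $d^R_n$-diameter at most $\varepsilon$. The mean dimension is

$$\operatorname{mdim}(X,R)=\lim_{\varepsilon\to0}\,\lim_{n\to\infty}\frac{\operatorname{Widim}_\varepsilon(X,d^R_n)}{(2n+1)^{k-1}}.$$

Let $N(n,\varepsilon)$ be the least cardinality of an open cover of $X$ by sets of $d^T_n$-diameter at most $\varepsilon$. The topological entropy is

$$h(T)=\sup_{\varepsilon>0}h_\varepsilon,\qquad\text{where}\quad h_\varepsilon=\limsup_{n\to\infty}\frac{\log N(n,\varepsilon)}{(2n+1)^k}.$$

Taking the common refinement of $(2n+1)^k$ translates of one cover shows that $h_\varepsilon\le\log N(0,\varepsilon)<\infty$.

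Now let $T$ and $R$ be as in the theorem above, and fix $c$ as in (1). We use one consequence of compactness.

> **(C)** For every continuous metric $\rho$ on $X$ and every $\varepsilon>0$, there is an integer $a\ge1$ such that $d^T_a(x,y)\le2c$ implies $\rho(x,y)<\varepsilon$.

Indeed, by (1) the increasing open sets $\{d^T_a>2c\}\subset X\times X$ cover the compact set $\{\rho\ge\varepsilon\}$, so one of them contains it.

Applying (C) with $\rho=d^R_1$ and $\varepsilon=c$, fix an integer $m\ge 1$ such that

$$d^T_m(x,y)\le2c\quad\Longrightarrow\quad d^R_1(x,y)\le c. \tag{2}$$

**Theorem 1.** *For any $c$ and $m$ satisfying (1) and (2),*

$$\operatorname{mdim}(X,R)\le 2m^k\,h_c\le 2m^k\,h(T).$$

Since $h_c<\infty$, this contains both (A) and (B).

## 3. The proof

Call a sequence of points $x_0,\dots,x_L$ an *$s$-chain of length $L$* if $d^T_s(x_i,x_{i+1})\le c$ for $0\le i<L$.

**Lemma 1 (halving).** *If $x$ and $y$ are the ends of an $(a+mn)$-chain of length $2^n$, then $d^T_a(R^ux,R^uy)\le c$ for all $|u|\le n$.*

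*Proof.* Apply (2) to the pairs $T^vz,T^vz'$ with $|v|\le s$. Since $R$ and $T$ commute, we get

$$d^T_{s+m}(z,z')\le2c\quad\Longrightarrow\quad d^T_s(R^ez,R^ez')\le c\quad\text{for all }|e|\le1.$$

Hence, by the triangle inequality, if $x_0,x_1,\dots,x_{2L}$ is an $(s+m)$-chain and $|e|\le 1$, then

$$R^ex_0,\ R^ex_2,\ R^ex_4,\ \dots,\ R^ex_{2L}$$

is an $s$-chain of half the length. Write $u=e_1+\dots+e_n$ with all $|e_i|\le1$, and halve the given chain $n$ times, using $e_1,\dots,e_n$ in turn. What remains is the $a$-chain $R^ux,R^uy$. ∎

**Lemma 2 (ball carving).** *Let $\mathcal U$ be a cover of $X$ by $M$ open sets of $d_s^T$-diameter at most $c$. Let $0<\eta<1$, and let $\ell$ be a positive integer with $(1+\eta)^\ell>M$. Then $X$ has a finite open cover $\mathcal V$ of order at most*

$$\frac{\log M}{\log(1/\eta)}$$

*such that any two points in the same member of $\mathcal V$ are the ends of an $s$-chain of length $2\ell$.*

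*Proof.* Regard each subfamily $\mathcal F\subset\mathcal U$ as a graph, in which two sets are adjacent if they intersect. A *round* on $\mathcal F$ repeats the following step until $\mathcal F$ is empty.

> Pick $U\in\mathcal F$, and let $\mathcal B_r$ be the ball of radius $r$ about $U$ in the current graph $\mathcal F$. Since $|\mathcal B_0|=1$ and $|\mathcal B_\ell|\le M<(1+\eta)^\ell$, there is $0\le r<\ell$ with
> $$|\mathcal B_{r+1}\setminus\mathcal B_r|\le\eta\,|\mathcal B_r|.$$
> Put the union of the sets in $\mathcal B_r$ into $\mathcal V$. Postpone the sets in $\mathcal B_{r+1}\setminus\mathcal B_r$ to the next round. Delete all of $\mathcal B_{r+1}$ from $\mathcal F$.

Run round $0$ on $\mathcal U$, and round $j+1$ on the sets postponed in round $j$. The balls $\mathcal B_r$ used in one round are disjoint subfamilies, so a round postpones at most a fraction $\eta$ of its sets. Thus round $j$ starts with at most $\eta^jM$ sets, and it is empty unless $j\le\log M/\log(1/\eta)$. In particular the process ends, and $\mathcal V$ covers $X$.

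No set left in $\mathcal F$ after a step meets a set of $\mathcal B_r$. So the members of $\mathcal V$ produced in one round are pairwise disjoint. A point therefore lies in at most one member per round, which gives the bound on the order.

Finally, two points in the union of a ball $\mathcal B_r$ are linked by a path of at most $2r+1<2\ell$ sets of $\mathcal U$. Choosing a point in each intersection of consecutive sets gives an $s$-chain between them. Repeat its last point to make the length exactly $2\ell$. ∎

**Proof of Theorem 1.** Fix $\varepsilon>0$ and $0<\theta<1$. By (C), choose $a$ such that $d^T_a(x,y)\le2c$ implies $d(x,y)<\varepsilon$. For each $n\ge1$, take a cover of $X$ by $M_n=N(a+mn,c)$ open sets of $d^T_{a+mn}$-diameter at most $c$. By the definition of $h_c$,

$$\log M_n\le(h_c+o(1))\,(2mn)^k\qquad(n\to\infty).$$

Apply Lemma 2 with $\ell=2^{n-1}$ and $\eta=2^{-\theta n}$. Its hypothesis holds for large $n$, because $\ell\log(1+\eta)\ge\ell\eta=2^{(1-\theta)n-1}$ grows exponentially while $\log M_n=O(n^k)$.

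We obtain an open cover of order at most $(\log M_n)/(\theta n)$. Any two points in one of its members are the ends of an $(a+mn)$-chain of length $2^n$. By Lemma 1 and the choice of $a$, every member has $d^R_n$-diameter at most $\varepsilon$. Therefore

$$\frac{\operatorname{Widim}_\varepsilon(X,d^R_n)}{(2n+1)^{k-1}}
\;\le\;\frac{(h_c+o(1))\,(2mn)^k}{\theta n\,(2n+1)^{k-1}}
\;\xrightarrow[n\to\infty]{}\;\frac{2m^kh_c}{\theta}.$$

The limit does not depend on $\varepsilon$. Let $\varepsilon\to0$ and $\theta\to1$. ∎

This completes the proof of (A) and (B). The case $k=1$ requires no change, so the theorems of Mañé and Fathi are included.

## 4. Complement: the constant is optimal

This section is not needed for the proof above.

**Proposition 2.** *For every $k\ge1$, the factor $2$ in the inequality $\operatorname{mdim}(X,R)\le2m^kh(T)$ cannot be replaced by a smaller number.*

We use two standard facts. A toral automorphism has entropy $\sum\log|\lambda|$, summed with multiplicity over its eigenvalues with $|\lambda|>1$ [W, Chapter 8]. The shift on $([0,1]^D)^{\mathbb Z^{k-1}}$ has mean dimension $D$ [LW, §3]; for $k=1$ this says $\dim[0,1]^D=D$.

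*Proof.* For $p\ge1$, take $A\in SL_2(\mathbb Z)$ of trace $2^p+1$. Its eigenvalues are $\mu^{\pm1}$, where $2^p<\mu<2^p+1$. On $Y=(\mathbb T^2)^p$ define

$$f(y_1,\dots,y_p)=(y_2,\dots,y_p,Ay_1).$$

Then $f^p=A\times\dots\times A$, so $h(f)=\log\mu$.

Write $\mathbb R^{2p}=E^+\oplus E^-$, where $f^p$ acts on $E^\pm$ as the scalar $\mu^{\pm1}$. The map $\mu^{\mp1/p}f$ has finite order on $E^\pm$, so it preserves a norm there. The maximum of these two norms is a norm on $\mathbb R^{2p}$ satisfying $\max(\|fv\|,\|f^{-1}v\|)\ge2\|v\|$. Let $\rho$ be the induced metric on $Y$. For sufficiently small $c>0$, lifting to $\mathbb R^{2p}$ gives

$$\max_{|i|\le1}\rho(f^iy,f^iy')\le t\le2c\quad\Longrightarrow\quad\rho(y,y')\le t/2. \tag{3}$$

Let $X=Y^{\mathbb Z^{k-1}}$, let $R$ be the shift, and let $T^{(u,i)}=R^uf^i$, with $f$ acting on each coordinate. Use the metric

$$d(x,y)=\max_u w_u\,\rho(x_u,y_u),\qquad w_0=1,\quad w_u=\frac{2^{-|u|}c}{\operatorname{diam}Y}\quad(u\ne0).$$

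For $t\ge c$, we have $d(x,y)\le t$ if and only if $\rho(x_0,y_0)\le t$. So (3) gives (2) with $m=1$. It also gives (1): if $t=\sup_{u,i}\rho(f^ix_u,f^iy_u)$ is at most $2c$, then $t\le t/2$, and so $x=y$.

At scale $\varepsilon$, only the coordinates with $|u|\le n+O_\varepsilon(1)$ matter for $d^T_n$. Taking products of covers of $Y$ over these coordinates gives $h(T)\le h(f)<\log(2^p+1)$. On the other hand, $Y$ contains a $2p$-dimensional cube, so $\operatorname{mdim}(X,R)\ge2p$. Since $2p/\log(2^p+1)\to2$ as $p\to\infty$, the proposition follows. ∎
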